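# Load Thresholds for Cuckoo Hashing without Full Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In generalised cuckoo hashing, each key is assigned $k$ buckets of $\ell$ cells and needs a cell of its own in one of them. Buckets may be disjoint blocks or overlapping windows. The load thresholds of these schemes are known exactly for fully random hash functions. We determine what happens without this assumption, for all $k\ge2$ and $\ell\ge1$ beyond the classical case $(k,\ell)=(2,1)$.

First, no hash function exceeds the fully random threshold, however it distributes and correlates the buckets of a key. Second, every $O(\log n)$-wise independent hash function attains the threshold, and a placement is then found online with $O(n)$ evictions. The same holds for the constant-time hash class of Aumüller, Dietzfelbinger and Woelfel, who had asked whether it can be analysed at high load. Third, logarithmic independence is the right order: for every constant load, some $\Omega(\log n)$-wise independent assignment of bucket tuples fails with high probability.

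## 1 Introduction

A **cuckoo hash table** [27] stores a set $X$ of $cn$ keys from a universe $\mathcal U$ in $n$ buckets of $\ell$ cells each. A hash function $h=(h_1,\dots,h_k):\mathcal U\to\mathbb Z_n^k$ names $k$ buckets per key, and a lookup inspects only those. A *placement* gives each key a cell in one of its buckets and uses no cell twice.

The classical scheme has $k=2$ and $\ell=1$, and fills at most half of the table. Three generalisations do much better.

- **$k$-ary cuckoo hashing** [14] has $k\ge3$. For $k=3$ it fills about $91.8\%$ of the cells.
- With **blocks** [11], the buckets are disjoint intervals of length $\ell$. For $k=\ell=2$ this gives about $89.7\%$.
- With **windows** [11, 22], every interval of length $\ell$ is a bucket. Walzer [30] determined the thresholds, obtaining about $96.5\%$ for $k=\ell=2$.

Each figure comes from a sharp *threshold* $c^*$. With high probability (whp), a placement exists if $c<c^*$ and none exists if $c>c^*$. All of these results take $h$ to be fully random, which leaves two questions.

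- *Is full randomness the best choice?* Windows show that a small change of geometry can raise the threshold considerably. A well-designed correlation between the buckets of a key might raise it further.
- *How much randomness is needed?* A fully random function is too large to store, which defeats the purpose of a space-efficient table.

### 1.1 Previous Work on Hash Functions

For fully random $h$, the thresholds are found in [8, 16, 18] for $\ell=1$, in [5, 13, 15, 23] for blocks and in [30] for windows. Analyses of insertion up to the threshold [4, 17, 20] make the same assumption.

Some other distributions of $h(x)$ have been analysed individually. Double hashing [25] and spatial coupling [31] both lead back to $c^*$. Dietzfelbinger and Rink [10] optimise the number of choices per key while keeping the choices uniform. We know of no earlier tight bound covering all distributions, as Yao's theorem [32] does for greedy open addressing.

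For the classical scheme, $O(\log n)$-wise independence suffices [27], and so does simple tabulation [28]. See also [1] for a de-amortised variant. Cohen and Kane [7] prove lower bounds, showing in particular that two 5-wise independent functions can fail. Limited randomness is one of the topics in Mitzenmacher's list of open problems [24].

The positive results for the classical scheme exploit that the underlying graph has small components. For $k=3$ and $\ell=1$, this ends at load $1/6$, far below $0.918$. Aumüller, Dietzfelbinger and Woelfel [2] analyse $k$-ary cuckoo hashing with their class $\mathcal Z$ at low load and leave good space utilisation open. The split-and-share technique [9, 11, 14] reaches high loads, but it cuts the table into subtables and stores $n^{\Omega(1)}$ random words. To our knowledge, not even $n^{o(1)}$-wise independence was known to attain the threshold of any generalised scheme.

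### 1.2 Our Contribution

We answer both questions. A random function $h$ is *$\kappa$-independent* if its values on any $\kappa$ distinct keys are independent and uniform in $\mathbb Z_n^k$. This holds, for example, if $h_1,\dots,h_k$ are drawn independently from a $\kappa$-wise independent family.

**Main Theorem.** *Fix $k\ge2$ and $\ell\ge1$ with $(k,\ell)\ne(2,1)$. Use blocks or windows, and let $c^*$ be the threshold for fully random hashing.*

1. *For every $c>c^*$ there is $C$ such that, if $|\mathcal U|\ge Cn$, then for **every** function $h:\mathcal U\to\mathbb Z_n^k$ only an $e^{-\Omega(n)}$ fraction of the sets of $cn$ keys has a placement.*
2. *For every $c<c^*$ there is $C$ such that, for every set of $cn$ keys and **every** $\lceil C\log n\rceil$-independent $h$, a placement exists whp. Moreover, whp it is found by inserting the keys one at a time, with $O(n)$ evictions in total.*
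3. *For every $c>0$ there is $a>0$ such that, for every set of $cn$ keys, there is an $\lfloor a\log n\rfloor$-independent $h$ for which whp no placement exists.*

Thus the known thresholds are the limits of the schemes over all hash functions, and $\Theta(\log n)$ is the independence that guarantees reaching them. By a union bound, part 1 survives if $h$ may depend on $o(n)$ bits of information about the key set.

Parts 1 and 2 are the main results. In part 3 the coordinates $h_1,\dots,h_k$ are correlated, so it does not settle the case of independently drawn coordinates. As we recall, [7] also treats correlated pairs for the classical scheme, and we claim no priority for that model.

### 1.3 Methods

We use the existence of $c^*$ as a black box and never need its value.

For part 1 we interpolate between the given distribution and keys that have only one bucket. The rates of these auxiliary keys are chosen to keep every bucket full with at least a prescribed probability, so that Harris' inequality applies. This resembles adaptive interpolation [3] and the use of convexity in [6]. The convexity we need is due to Dughmi, Roughgarden and Yan [12].

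For part 2, a local algorithm in the spirit of [20, 26] handles all but a small fraction of the keys. The central step shows that under $O(\log n)$-wise independence, *any* rare and locally defined set is nearly a forest, even inside a giant component. It combines a witness tree argument (cf. [29]) with truncated inclusion–exclusion (cf. [19]).

For part 3 we exchange some small components of a random hypergraph for a dense subgraph without changing any small subgraph count.

### 1.4 Further Discussion

**Short seeds.** Our proof tolerates small deviations from uniformity. It therefore covers random polynomials of degree $O(\log n)$ over a large prime field, reduced modulo $n$. For universes of polynomial size, these have $O(\log^2 n)$-bit descriptions.

**Constant evaluation time.** Section 10 extends part 2 to the class $\mathcal Z$. This answers the question of [2] in the single-table model used here.

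**Peeling and retrieval.** The proof of part 1 applies to independent hyperedges from any distribution. Both peelability and full row rank of the incidence matrix imply that a placement exists. Hence the peeling thresholds of spatial coupling [31] are optimal among all hypergraphs with i.i.d. edges of size at most $k$.

## 2 Definitions and Notation

Constants may depend on $k$, $\ell$ and $c$. Logarithms are binary. We write $m=cn$, ignore its rounding, and identify $X$ with $\{1,\dots,m\}$ when convenient.

**Buckets.** Bucket $v\in\mathbb Z_n$ consists of the cells $I_v=[\ell v,\ell v+\ell)\subseteq\mathbb Z_{\ell n}$ for blocks, and $I_v=[v,v+\ell)\subseteq\mathbb Z_n$ for windows. The fraction of occupied cells is thus $c/\ell$ or $c$, respectively. In both cases, buckets at cyclic distance at least $\ell$ are disjoint.

For $Y\subseteq X$ let $N(Y)=\bigcup_{x\in Y}\bigcup_i I_{h_i(x)}$. The *deficiency* of $X$ is $\max_{Y\subseteq X}(|Y|-|N(Y)|)$. By Hall's theorem, it is the number of keys left out by a largest partial placement. A key set has *slack* $\eta$ if each of its subsets $Y$ satisfies $|N(Y)|\ge(1+\eta)|Y|$.

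**Fact** ([5, 8, 13, 15, 16, 18, 23, 30]). *There is $c^*>0$ such that, for fully random $h$, the deficiency is whp zero if $c<c^*$ and whp positive if $c>c^*$.*

Some of these sources forbid repeated buckets within a key, or repeated hash values. This affects $o(n)$ keys and is immaterial, since below $c^*$ we only use that the deficiency is $o(n)$.

**The graph $G$.** The multigraph $G$ has vertex set $\mathbb Z_n\cup X$. It has the *cycle edges* $\{v,v+1\}$ and, for every key $x$ and index $i$, a *hash edge* $\{x,h_i(x)\}$ labelled $i$. Two keys that share a cell are at distance at most $\ell+1$ in $G$. A vertex set is *$\xi$-sparse* if each of its subsets $W$ spans at most $(1+\xi)|W|$ edges. The *$R$-ball* around a vertex is the subgraph induced by the vertices within distance $R$ of it.

**Faithful hash functions.** A *configuration* is a set $Y\subseteq X$ with prescribed hash values. It is *$\kappa$-compact* if the graph formed by the cycle and these keys has a connected subgraph on at most $\kappa$ vertices that contains $Y$. We call $h$ *$\kappa$-faithful* if every $\kappa$-compact configuration occurs with probability
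$$(1\pm2^{-\kappa})\,n^{-k|Y|}.$$
Every $\kappa$-independent function is $\kappa$-faithful. We prove part 2 for all $\lceil C\log n\rceil$-faithful functions.

**Local rules.** A *rule* $Z$ selects a vertex set $Z(G')$ in every graph $G'$ that arises from a subset of $X$ with arbitrary hash values. It has *radius* $R$ if the $R$-ball around $u$, including vertex names and edge labels, determines whether $u\in Z(G')$. It is *local* if its radius is bounded independently of $n$. Its *density* is $\limsup_n\mathbb E|Z(G)|/n$, always taken for **fully random** $h$.

## 3 Outline of the Proof

**Step 1: Room on both sides of the threshold.** Exposing the keys in two rounds makes the threshold robust. For $\ell=1$, a form of the first assertion below appears in [17].

**Proposition 1.** *Let $h$ be fully random. If $c<c^*$, then $X$ whp has slack $\eta$ for some constant $\eta>0$. If $c>c^*$, then $X$ whp has deficiency at least $\beta n$ for some constant $\beta>0$.*

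**Step 2: Comparing distributions.** A fixed function applied to random keys yields independent samples from some distribution $\mu$ on $\mathbb Z_n^k$. Let $d_\mu(m)$ be the expected deficiency of $m$ such keys, and let $\upsilon$ be the uniform distribution.

**Proposition 2.** *For $0<c'<c$ we have $d_\mu(cn)\ge d_\upsilon(c'n)-o(n)$, uniformly in $\mu$.*

Steps 1 and 2 give part 1 of the Main Theorem.

**Step 3: Handling most keys locally.** Below the threshold, a local rule can set aside a few keys so that the others are certain to have slack.

**Proposition 3.** *For $c<c^*$ there is $\eta\in(0,\frac12]$ with the following property. For every $\delta>0$ there is a local rule of density at most $\delta$ that selects a set $X_0$ of keys such that $X\setminus X_0$ has slack $\eta$, whatever the hash values are.*

**Step 4: Rare local sets are sparse.** This is the only step of part 2 that uses limited independence.

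**Proposition 4.** *For all $c,\xi>0$ there is $\delta>0$ with the following property. For every local rule $Z$ of density at most $\delta$ there is $C$ such that $Z(G)$ is whp $\xi$-sparse whenever $h$ is $\lceil C\log n\rceil$-faithful.*

It is essential that $\delta$ does not depend on the radius of $Z$, because the radius in Proposition 3 grows as the density shrinks. We apply Proposition 4 to a neighbourhood of $X_0$. Keys near $X_0$ then have slack because they are sparse, and the other keys have slack by Step 3. Gluing the two statements gives part 2.

**Step 5: Hiding a dense subgraph.** For part 3 we consider hypergraphs whose edges are $k$-tuples of vertices. Let $\operatorname{emb}(Q,H)$ count the embeddings of $Q$ into $H$, which must be injective on vertices and on edges and must preserve tuples.

**Proposition 5.** *For every $\kappa\ge1$ there are hypergraphs $A$ and $B$ with equally many vertices and equally many edges, both at most $e^{O(\kappa)}$, such that:*

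- *each component of $A$ is a hypertree with at most $\kappa$ edges and maximum degree $O(1)$;*
- *some subhypergraph of $B$ has more than $\ell$ times as many edges as vertices;*
- *$\operatorname{emb}(Q,A)=\operatorname{emb}(Q,B)$ for every connected $Q$ with at most $\kappa$ edges.*

The five propositions are proved in Sections 4–8 and combined in Section 9.

## 4 Sparse Sets and Slack

We repeatedly count possible subtrees of $G$. A tree $T$ with $w$ vertices, rooted at a bucket, is encoded by:

- the position of its root;
- its ordered shape, for which there are at most $4^w$ choices;
- a label from $\{+,-,1,\dots,k\}$ on each edge;
- the name of each vertex that is entered through a hash edge.

Let $e(T)$ be the number of hash edges. For fully random $h$, the tree occurs with probability at most $n^{-e(T)}$. With $D=4(k+2)\max(1,c)$, summing over all encodings with $w$ vertices and a given root gives
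$$\sum_T n^{-e(T)}\le D^w.\tag{1}$$

**Lemma 1.**

*(a) For every $\xi>0$ there is $\delta>0$ such that, for fully random $h$, whp every set of at most $\delta n$ vertices is $\xi$-sparse.*

*(b) If $h$ is $\lceil\log n\rceil$-faithful, then whp no connected subgraph of $G$ on at most $\sqrt{\log n}$ vertices has more edges than vertices.*

*Proof.* A connected subgraph with $w<n$ vertices and $w-1+j$ edges has a spanning tree containing all of its cycle edges. The other $j$ edges are hash edges. By (1), the expected number of such subgraphs for fully random $h$ is at most
$$nD^w\binom{kw^2}{j}n^{-j}.\tag{2}$$
For $\kappa$-faithful $h$ and $w\le\kappa$, it is at most twice this. Taking $j=2$ proves (b).

If (a) fails, there is such a subgraph with $w\le\delta n$ and $j=\lfloor\xi w\rfloor+2\ge\frac32+\frac{\xi w}2$. Put $y=ekw/(\xi n)$, and choose $\delta$ so small that $Dy^{\xi/2}\le\frac12$. Then (2) is at most $nD^wy^j\le ny^{3/2}2^{-w}$. The sum over $w$ is $O(n^{-1/2})$. ∎

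For $Y\subseteq X$, let $Y^+$ consist of $Y$ and the buckets $h_i(x)+j$ with $x\in Y$, $1\le i\le k$ and $0\le j<\ell$. Then $|Y^+|\le(1+k\ell)|Y|$. Put $\xi_0=1/(2\ell(1+k\ell))$.

**Lemma 2.** *If $Y^+$ is $\xi_0$-sparse, then $|N(Y)|\ge\frac32|Y|$.*

*Proof.* Let $a$ be the number of buckets $v\in Y^+$ with $v-1\notin Y^+$. The set $Y^+$ spans $k|Y|$ hash edges and $|Y^+|-|Y|-a$ cycle edges. Sparsity gives
$$a\ge(k-1)|Y|-\xi_0|Y^+|\ge\left(k-1-\tfrac1{2\ell}\right)|Y|.$$
Each of these $a$ buckets belongs to a key of $Y$, and any two are at cyclic distance at least $\ell$. Thus $|N(Y)|\ge\ell a$. The claim follows from $\ell(k-1)\ge2$. ∎

*Proof of Proposition 1.* Fix $c,\varepsilon>0$. We claim that for suitable $\eta,\theta>0$, whp either the first $cn$ keys have slack $\eta$, or the first $(c+\varepsilon)n$ keys have deficiency at least $\theta n$.

Expose the first $cn$ keys. By Lemmas 1 and 2 there is $\delta>0$ such that whp every set of at most $\delta n$ of them has slack $\frac12$. Suppose that $|N(Y)|<(1+\eta)|Y|$, where $\eta\le\frac12$. Then $|Y|>\delta n$, so $|N(Y)|\ge\delta n$, and the keys of $Y$ use at least $\delta n/\ell$ buckets.

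Put $\theta=\varepsilon(\delta/\ell)^k/3$. Whp at least $2\theta n$ of the next $\varepsilon n$ keys have all their buckets among these. Adding them to $Y$ gives deficiency at least $2\theta n-\eta cn$. The claim follows with $\eta=\min(\frac12,\theta/c)$.

For $c<c^*$, choose $\varepsilon$ with $c+\varepsilon<c^*$, which excludes the second alternative. For $c>c^*$, apply the claim at a density $c-\varepsilon>c^*$, which excludes the first. ∎

**Lemma 3.** *For all $r\in\mathbb N$ and $\delta>0$ there is $\delta'>0$ such that, if a rule $Z$ has density at most $\delta'$, then the set of vertices within distance $r$ of $Z$ has density at most $\delta$.*

*Proof.* For fully random $h$ we have $\mathbb E\sum_u\deg(u)^2=O(n)$. By Cauchy–Schwarz, every random vertex set $W$ satisfies
$$\mathbb E\sum_{u\in W}\deg(u)=O\big(\sqrt{n\,\mathbb E|W|}\big).\tag{3}$$
Apply this $r$ times. ∎

## 5 Optimality of the Uniform Distribution

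In this section we prove Proposition 2. A key is identified with its *type* $e\in\mathbb Z_n^k$, and types may repeat.

**Full buckets.** For a set $S$ of cells, let $a(S)$ count the keys whose cells all lie in $S$. The deficiency equals $\max_S(a(S)-|S|)$. This function of $S$ is supermodular, so the union $S^*$ of all maximisers is a maximiser. Let $F=\{v:I_v\subseteq S^*\}$ be the set of *full* buckets.

Adding a key of type $e$ raises the deficiency by one if $e\in F^k$, and leaves it unchanged otherwise. In both cases the old set $S^*$ remains a maximiser. Hence $F$ can only grow when keys are added.

**Poisson arrivals.** For a nonnegative vector $\rho=(\rho_e)$, take an independent $\operatorname{Po}(\rho_e)$ number of keys of each type $e$. Let $\Psi(\rho)$ be the expected deficiency. Then $\Psi$ is smooth and
$$\partial_e\Psi(\rho)=\Pr\nolimits_\rho[e\in F^k].\tag{4}$$
One key changes the deficiency by at most one, so $|\Psi(cn\mu)-d_\mu(cn)|=O(\sqrt n)$.

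**Lemma 4** (cf. [12]). *The function $\Psi$ is convex.*

*Proof.* Let $r(K)$ be the size of a largest partial placement of a collection $K$ of keys. This is a matroid rank function. The Hessian of $\Psi$ is the expectation of the matrix with entries
$$r(K+e)+r(K+f)-r(K+e+f)-r(K),$$
where the two added keys are distinct even if their types agree. An entry is $1$ if $r(K+e)=r(K+f)=r(K+e+f)=r(K)+1$, and it is $0$ otherwise.

This relation between types is symmetric. It is also transitive: if it holds for $(e,f)$ and $(f,g)$, then submodularity gives
$$r(K+e+f+g)\le r(K+e+f)+r(K+f+g)-r(K+f)=r(K)+1.$$
The matrix therefore consists of disjoint all-ones blocks and zeros, and is positive semidefinite. ∎

**Lemma 5.** *Let $a>0$, and let $\varphi=|F|/n$ under the rates $an\upsilon$. For every $\mu$,*
$$\Psi(an\mu)\ge\Psi(an\upsilon)-an\big(\mathbb E[\varphi^k]-(\mathbb E\varphi)^k\big).$$

*Proof.* Put $q=\mathbb E\varphi$. We have $q<1$, since with positive probability there are no keys. By rotational symmetry, every bucket is full with probability $q$ under the rates $an\upsilon$.

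Let $\lambda$ range over the nonnegative rate vectors supported on the types $(v,\dots,v)$, and write $|\lambda|$ for the total rate. Define
$$\Lambda(t)=\min_\lambda\ \big(\Psi(tn\mu+\lambda)-q|\lambda|\big).$$
The minimum is attained because $\Psi(tn\mu+\lambda)\ge|\lambda|-\ell n$ and $q<1$.

By Lemma 4, $\Psi$ lies above its tangent plane at $an\upsilon$. Using (4), this says that $\Psi(\lambda)\ge\Psi(an\upsilon)+q|\lambda|-an\,\mathbb E[\varphi^k]$ for all $\lambda$. Thus
$$\Lambda(0)\ge\Psi(an\upsilon)-an\,\mathbb E[\varphi^k].\tag{5}$$

The function $\Lambda$ is $n$-Lipschitz. Let $t>0$ be a point where it is differentiable, let $\lambda$ be a minimiser for $t$, and consider the rates $tn\mu+\lambda$. Increasing a coordinate of $\lambda$ cannot lower the objective, so (4) gives $\Pr[v\in F]\ge q$ for every bucket $v$.

The events $\{v\in F\}$ are increasing in independent Poisson variables. By Harris' inequality, $\Pr[e\in F^k]\ge q^k$ for **every** type $e$. The function $s\mapsto\Psi(sn\mu+\lambda)-q|\lambda|$ lies above $\Lambda$ and touches it at $t$, so
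$$\Lambda'(t)=n\sum_e\mu(e)\Pr[e\in F^k]\ge nq^k.$$
Consequently $\Psi(an\mu)\ge\Lambda(a)\ge\Lambda(0)+anq^k$. Now apply (5). ∎

*Proof of Proposition 2.* Since $\Psi$ is monotone, it suffices to find $a=a(n)\in[c',c]$ for which the error term in Lemma 5 is $o(n)$.

Let uniform keys arrive as a Poisson process of rate $n$. Write $d_t$ for the deficiency and $\varphi_t$ for $|F|/n$ at time $t$, and put $J_t=\int_0^t\varphi_s^k\,ds$. The martingale $d_t-nJ_t$ has variance at most $tn$. The Poincaré inequality for Poisson variables gives $\operatorname{Var}d_t\le tn$ as well. So $J_t$ has standard deviation $O(n^{-1/2})$ for $t\le c$.

Cut $[c',c]$ into $\lceil n^{1/4}\rceil$ equal intervals. As $\varphi_t$ is nondecreasing and at most $1$, one of these intervals $[a,b]$ has $\mathbb E[\varphi_b^k-\varphi_a^k]\le n^{-1/4}$. The average $(J_b-J_a)/(b-a)$ lies between $\varphi_a^k$ and $\varphi_b^k$, and its standard deviation is $O(n^{-1/4})$.

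Hence $\varphi_a^k$ is within $o(1)$ of a deterministic value in $L^1$, and the same follows for $\varphi_a$. Therefore $\mathbb E[\varphi_a^k]-(\mathbb E\varphi_a)^k=o(1)$. The choice of $a$ does not involve $\mu$. ∎

## 6 A Local Algorithm for Most Keys

We use a simplified form of Khosla's local search allocation [20]. There are balls and slots, and each ball has a set of admissible slots. Each slot carries a label, initially $0$. A *move* puts an unplaced ball into an admissible slot of least label, evicts the occupant if there is one, and raises that label by $1$.

**Lemma 6.** *Suppose there are $b$ balls, and any $i$ of them together have at least $(1+\eta)i$ admissible slots. Then every sequence of moves has length at most $(1+1/\eta)b$.*

*Proof.* At any moment, let $s_j$ be the number of slots with label at least $j$. Slots with positive label are occupied, so $s_1\le b$. If a slot has label at least $j+1$, then all admissible slots of its occupant have label at least $j$. Hence $s_j\ge(1+\eta)s_{j+1}$. The number of moves so far is $\sum_{j\ge1}s_j\le(1+1/\eta)b$. ∎

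*Proof of Proposition 3.* By Proposition 1 there is an integer $s\ge2$ such that, for fully random $h$, whp $|N(Y)|\ge(1+1/s)^2|Y|$ for all $Y\subseteq X$. Replace each key by $s+1$ balls and each cell by $s$ slots. A ball may use every slot of every cell of its key. The hypothesis of Lemma 6 then holds whp with $\eta=1/s$.

Run $R$ parallel rounds. In each round, every unplaced ball proposes to an admissible slot of least label, and every slot that receives proposals accepts one. Ties are broken by name. The accepted proposals concern distinct slots, so they form a valid sequence of moves.

Let $X_0$ be the set of keys that have an unplaced ball at the end. This is a rule of radius $O(R)$. For any hash values and any $Y\subseteq X\setminus X_0$, all balls of $Y$ are placed. Thus $s|N(Y)|\ge(s+1)|Y|$, and $X\setminus X_0$ has slack $1/s$.

It remains to bound the density. When Lemma 6 applies, some round makes only $O(n/R)$ moves. All proposals of that round go to $O(n/R)$ slots, which lie in $O(n/R)$ buckets. Every key with an unplaced ball at the start of that round is adjacent to one of these buckets. The number of unplaced balls never increases, so (3) gives $\mathbb E|X_0|=O(n/\sqrt R)+o(n)$. Choose $R$ large. ∎

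## 7 Rare Local Sets Are Sparse

In this section we prove Proposition 4. We show that a dense subgraph inside $Z(G)$ yields a tree of logarithmic size whose leaves all remain unusual after the keys of the tree are deleted. Deleting those keys separates the cost of choosing the tree from the probability that its leaves are unusual.

Fix the constants
$$P=\lceil1/\xi\rceil,\qquad L=2P+3,\qquad M=4L,\qquad\delta_1=\tfrac12D^{-2L}.$$
None of them depends on the rule $Z$, whose radius we call $R$. Let $t$ be the power of two in $[2\log n,4\log n)$.

### 7.1 Suspicious Buckets

Let $Z_0=Z$. Obtain $Z_{i+1}$ from $Z_i$ by adding all vertices on paths of length at most $M$ between two vertices of $Z_i$. Put $R'=R+(R+1)M+L$, and let $\Delta$ be a constant to be chosen. A bucket is *suspicious* if

- **(S1)** it is within distance $L$ of $Z_{R+1}$, or
- **(S2)** it is within distance $R'$ of a bucket of degree more than $\Delta$.

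Condition (S1) is determined by the $R'$-ball. So the suspicious buckets form a local rule, which we call $S$.

**Lemma 7.** *There is $\delta>0$, independent of $R$, with the following property. If $Z$ has density at most $\delta$ and $\Delta$ is large enough, then for fully random $h$, with probability $1-n^{-\omega(1)}$, every set $Y$ of at most $2Lt$ keys satisfies $|S(G-Y)|\le\delta_1n$.*

*Proof.* Each $Z_i$ can be built from $Z$ by successively adding *ears*. An ear is a path whose two ends are already present and whose interior consists of between $1$ and $M-1$ new vertices. It adds one more edge than it adds vertices. After $2|Z|>0$ ears we would have a set of $w\le2M|Z|$ vertices spanning at least
$$w+|Z|\ge\left(1+\tfrac1{2M}\right)w$$
edges.

By Lemma 1(a), whp all sets of at most $\delta'n$ vertices are $\frac1{3M}$-sparse, where $\delta'$ does not depend on $Z$. In that case, either $|Z_i|\le2M|Z|$ for all $i$, or $2M|Z|>\delta'n$. Either way $|Z_{R+1}|=O(|Z|)$, with a constant independent of $R$.

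By Lemma 3 we can now choose $\delta$, independently of $R$, so that (S1) has density at most $\delta_1/4$. Buckets of degree more than $\Delta$ have density $O(1/\Delta)$. Using Lemma 3 again, choose $\Delta$ so that (S2) has density at most $\delta_1/4$.

For concentration, note that $G$ has maximum degree at most $\log n$ with probability $1-n^{-\omega(1)}$. If two graphs with this degree bound differ in $i$ keys, by changed hash values or by deletion, then their values of $|S|$ differ by at most $i(\log n)^{O(1)}$. Extend $|S(G)|$ from these hash functions to a $[0,n]$-valued function on all hash functions with the same Lipschitz constant. The extension changes the mean by $o(1)$.

McDiarmid's inequality now shows that $|S(G)|\le\frac34\delta_1n$ with probability $1-n^{-\omega(1)}$. Deleting $Y$ changes this number by at most $(\log n)^{O(1)}$. ∎

From now on, $Z$ and $\Delta$ are as in Lemma 7.

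### 7.2 Finding a Witness

A *candidate* is a possible subtree $T$ of $G$ that is rooted at a bucket, has at most $2Lt$ vertices, and has exactly $t$ leaves, each of them a bucket whose parent is a key. Here a leaf is a vertex without children. Write $X(T)$ for the keys of $T$. A candidate is a *witness* if it occurs in $G$ and all its leaves belong to $S(G-X(T))$.

**Lemma 8.** *Let $n$ be large and suppose $G$ satisfies the conclusion of Lemma 1(b). If $Z(G)$ is not $\xi$-sparse, then $G$ contains a witness.*

*Proof.* Let $H$ be induced by a minimal subset of $Z(G)$ that violates sparsity. Then $H$ is connected, has minimum degree at least $2$, and has more edges than vertices. It contains no path of $P$ vertices of degree $2$, since deleting these would remove at most $P+1\le(1+\xi)P$ edges.

*Choosing a root.* Put $\rho=(\log t+R+1)L+R+1=O(\log\log n)$. Every $10\rho$-ball of $G$ contains at most one cycle. Otherwise, two edges outside a breadth-first search tree, together with their paths to the centre, would contradict Lemma 1(b).

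Take a bucket $u$ of $H$. If its $\rho$-ball in $G$ is a tree, let $o=u$. Otherwise, note that $H$ cannot lie inside the $10\rho$-ball of $u$. So $H$ contains a bucket $o$ whose distance from $u$ in $G$ is between $3\rho-1$ and $3\rho+1$. The $\rho$-balls of $u$ and $o$ are disjoint and lie in the $10\rho$-ball of $u$. In both cases, the $\rho$-ball of $o$ is a tree. Root it at $o$.

*Forks.* Call a bucket an *entry* if it is $o$ or its parent is a key. Walking down within $H$ from any vertex, we reach a vertex with two children in $H$ after at most $P$ steps. From there we reach an entry within two more steps:

- If the vertex is a key, its children are entries.
- If it is a bucket but not an entry, one of its two cycle edges leads to its parent. So one of its two children is a key, which has an entry as a child.

Thus each entry in $H$ is the top of a *fork* in $H$. A fork is a path down to a *branching vertex*, followed by two paths through different children, each ending at an entry. Its depth is at most $L$.

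Starting at $o$, attach forks recursively for $\log t+R+1$ levels. The choice of $\rho$ keeps the whole construction inside the ball. The first $\log t$ levels form a candidate $T$.

*The leaves are suspicious.* Let $v$ be a leaf of $T$, and put $G'=G-X(T)$. The $R+1$ levels of forks below $v$ lie in $G'$. Their bottom leaves belong to $Z(G)$ and have distance more than $R$ from $T$ in $G$. They therefore have the same $R$-balls in $G'$, and belong to $Z_0(G')$.

The branching vertex of a lowest fork lies on a path of length at most $M$ between two such leaves, so it belongs to $Z_1(G')$. The branching vertex of any higher fork lies on a path of length at most $M$ between the branching vertices of the two forks below it. By induction, the fork with top $v$ has its branching vertex in $Z_{R+1}(G')$. So $v$ satisfies (S1) in $G'$. ∎

### 7.3 Witnesses Are Unlikely

For a candidate $T$, let $\pi(T)$ be the probability, for fully random hashing, that all its leaves lie in $S(G-X(T))$.

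**Lemma 9.** *For every constant $A$ there is $C$ such that, if $h$ is $\lceil C\log n\rceil$-faithful, every candidate $T$ satisfies*
$$\Pr[T\text{ is a witness}]\le2n^{-e(T)}\big(\pi(T)+n^{-A}\big).$$

*Proof.* A *query* to a bucket reveals all adjacent keys outside $X(T)$, together with their hash values. To decide whether a leaf is suspicious in $G-X(T)$, query the buckets within distance $R'$ of it in breadth-first order, and stop early if one has degree more than $\Delta$. This takes $O(1)$ queries. All leaves are thus decided by a deterministic procedure with at most $q=O(\log n)$ queries.

Choose an odd $r=O(\log n)$ with $r\ge20ckq$ and $2^{-r}\le n^{-A}$. Choose $C$ so that $\kappa=\lceil C\log n\rceil\ge2Lt+q+2r$. The tree $T$ occurs with probability at most $2n^{-e(T)}$. Condition on any hash values of $X(T)$ for which it occurs.

Call a transcript of the procedure *short* if it reveals at most $r$ keys. For fully random hashing, the unrevealed keys remain independent and uniform on tuples of unqueried buckets. The number of revealed keys is therefore dominated by $\operatorname{Bin}(m,kq/n)$. So the transcript is short except with probability $(e/20)^r$.

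Fix a short transcript, with queried buckets $Q$ and revealed keys $Y$. It arises exactly when $Y$ has the listed hash values and none of the $m'$ keys outside $X(T)\cup Y$ is adjacent to $Q$. Let $p\le kq/n$ be the probability that a uniform key is adjacent to $Q$. Then $m'p\le r/20$. For fully random hashing, the transcript has probability
$$n^{-k|Y|}(1-p)^{m'}\ge n^{-k|Y|}e^{-r/10}.$$

If $J$ is a set of at most $r$ further keys, all adjacent to $Q$, then $T\cup Q\cup Y\cup J$ is connected and has at most $\kappa$ vertices. Faithfulness applies to all such configurations, with relative error at most $3\cdot2^{-\kappa}\le4^{-r}$ after our conditioning. By the Bonferroni inequalities, the probability of the transcript under $h$ is at least
$$n^{-k|Y|}\left(\sum_{j=0}^r(-1)^j\binom{m'}jp^j-4^{-r}e^{m'p}\right)\ge n^{-k|Y|}\left((1-p)^{m'}-(e/20)^r-4^{-r}e^{r/20}\right).$$
This is at least $1-0.16^r-0.3^r$ times its fully random probability.

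Summing over short transcripts shows that the two transcript distributions have total variation distance at most $0.16^r+0.3^r+(e/20)^r\le2^{-r}$. The transcript determines whether all leaves are suspicious, so the claim follows. ∎

*Proof of Proposition 4.* The leaves of a candidate are entered through hash edges. Their positions are therefore free choices in the encoding of Section 4, and nothing else in the encoding depends on them.

Fix the rest of the encoding. The definition of $\pi(T)$ makes sense for all $n^t$ choices of leaf positions, including those that do not yield a tree. By Lemma 7, its average over these choices is
$$\mathbb E\left[\left(\frac{|S(G-X(T))|}{n}\right)^{t}\right]\le\delta_1^t+n^{-\omega(1)},$$
where the expectation refers to fully random hashing.

By (1) and Lemma 9, the expected number of witnesses under $h$ is at most
$$2\sum_{w\le2Lt}nD^w\big(\delta_1^t+n^{-\omega(1)}+n^{-A}\big)\le4n2^{-t}+4nD^{2Lt}\big(n^{-\omega(1)}+n^{-A}\big).$$
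The first term is at most $4/n$. Since $D^{2Lt}=n^{O(1)}$, the second is $o(1)$ for large enough $A$. Lemmas 1(b) and 8 finish the proof. ∎

## 8 Disguising a Dense Hypergraph as a Forest

*Proof of Proposition 5.* Put $d=2k\ell+1$ and start with $N=2k(kd)^{\kappa+1}$ isolated vertices. As long as possible, add an edge on $k$ vertices that have degree less than $d$ and pairwise distance more than $\kappa$. Call the result $H_0$. It has no cycle of at most $\kappa$ edges.

When the process stops, $k-1$ balls of radius $\kappa$ cover all vertices of degree less than $d$. Each ball has at most $(kd)^{\kappa+1}$ vertices. So at least $N/2$ vertices have degree $d$, and $H_0$ has at least $dN/(2k)>\ell N$ edges.

Let $\mathcal T$ be the set of connected subhypergraphs of $H_0$ with at most $\kappa$ edges, including the single vertices. All of them are hypertrees. For $T\in\mathcal T$, let $|T|$ be its number of edges and let $\partial T$ be the set of other edges that touch $T$. Define
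$$w(T)=\sum_{J\subseteq\partial T,\ |J|\le\kappa-|T|}(-1)^{|J|}.$$
Since degrees are bounded, $|\mathcal T|$ and all $|w(T)|$ are at most $e^{O(\kappa)}$. We claim that
$$\sum_{T\in\mathcal T,\ T\supseteq U}w(T)=1\qquad\text{for every }U\in\mathcal T.\tag{6}$$

To see this, group the pairs $(T,J)$ by the hypertree $W=T\cup J$, and regard $W$ as rooted at $U$. The sets $J$ that occur for a given $W$ are exactly the sets of edges outside $U$ that have no child edges. If $W\ne U$, there is at least one such edge, and the signs cancel. If $W=U$, the contribution is $1$. This proves (6).

Let $A$ be the disjoint union of $w(T)$ copies of each $T$ with $w(T)>0$. Let $B$ be the disjoint union of $H_0$ and $-w(T)$ copies of each $T$ with $w(T)<0$. For connected $Q$ with at most $\kappa$ edges, apply (6) to the image of each embedding of $Q$ into $H_0$. This gives
$$\sum_{T\in\mathcal T}w(T)\operatorname{emb}(Q,T)=\operatorname{emb}(Q,H_0),$$
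which means $\operatorname{emb}(Q,A)=\operatorname{emb}(Q,B)$. Taking $Q$ to be a single vertex and a single edge shows that the numbers of vertices and of edges agree. ∎

## 9 Combining the Steps – Proof of the Main Theorem

**Part 1.** Choose $c'\in(c^*,c)$. By Propositions 1 and 2 there is $\beta>0$ such that $d_\mu(cn)\ge\beta n$ for all large $n$ and all $\mu$.

Given $h$, draw $m$ independent uniform keys from $\mathcal U$, and let $\mu$ be the distribution of their hash values. If $|\mathcal U|\ge2c^2n/\beta$, the expected number of repeated draws is at most $\beta n/2$. The *set* of drawn keys therefore has expected deficiency at least $\beta n/2$.

Changing one draw changes this deficiency by at most $1$. By McDiarmid's inequality, it is zero with probability $e^{-\Omega(n)}$. Filling the set up with random new keys gives a uniformly random set of size $m$ and cannot lower the deficiency.

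**Part 2.** Take $\eta$ from Proposition 3 and put $K=\lceil3/\eta\rceil$. Take $\delta$ from Proposition 4 for $\xi=\xi_0$. Let $Z$ select all vertices within distance $K(\ell+1)$ of $X_0$. By Proposition 3 and Lemma 3, the local rule $X_0$ can be chosen so that $Z$ has density at most $\delta$. Proposition 4 now supplies $C$ such that $Z(G)$ is whp $\xi_0$-sparse for every $\lceil C\log n\rceil$-faithful $h$. Assume that it is.

Join two keys if they share a cell. The *level* of a key is its distance from $X_0$ in this graph, possibly infinite. Given $Y\subseteq X$, choose a level $j\in\{1,\dots,K\}$ that contains at most $|Y|/K$ keys of $Y$. Let $Y_<$ and $Y_>$ be the keys of $Y$ on lower and higher levels. Then $N(Y_<)$ and $N(Y_>)$ are disjoint.

We have $Y_<^+\subseteq Z(G)$, so Lemma 2 applies to $Y_<$. We also have $Y_>\subseteq X\setminus X_0$, so Proposition 3 applies to $Y_>$. Using $\eta\le\frac12$, we obtain
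$$|N(Y)|\ge\tfrac32|Y_<|+(1+\eta)|Y_>|\ge(1+\eta)\left(1-\tfrac\eta3\right)|Y|\ge\left(1+\tfrac\eta2\right)|Y|.$$
Thus $X$ has slack $\eta/2$, and a placement exists by Hall's theorem.

To find it, insert the keys in any order with the algorithm of Section 6, taking keys as balls and cells as slots. By Lemma 6 it makes at most $(1+2/\eta)cn$ moves. Each move costs one evaluation of $h$ and $O(1)$ further operations.

**Part 3.** Let $\kappa=\lfloor a\log n\rfloor$, and take $A$ and $B$ from Proposition 5. Let $H$ be the hypergraph on $\mathbb Z_n$ with one independent uniform edge for each key.

Consider a component $T$ of $A$, with $j\le\kappa$ edges and $v=1+(k-1)j$ vertices. It has $e^{O(\kappa)}$ automorphisms, because its degrees are bounded. Writing $(n)_v$ for the falling factorial, the expected number of components of $H$ isomorphic to $T$ is
$$\frac{(n)_v\,(m)_j}{\operatorname{aut}(T)\,n^{kj}}\left(1-\frac vn\right)^{k(m-j)}\ge ne^{-O(\kappa)}.$$
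For small enough $a$, this is at least $n^{3/4}$, while $A$ has at most $\sqrt n$ vertices. One key changes the count by $O(1)$. By McDiarmid's inequality and a union bound, whp some union of components of $H$ is a copy of $A$.

If so, replace one such copy by a copy of $B$ on the same buckets and keys. Otherwise change nothing. The result $H'$ always satisfies $\operatorname{emb}(Q,H')=\operatorname{emb}(Q,H)$ for connected $Q$ with at most $\kappa$ edges.

This identity extends to disconnected $Q$ by induction on the number of components, as in Kocay's lemma [21]. Indeed, for $Q=Q_1\sqcup Q_2$, the difference
$$\operatorname{emb}(Q_1,\cdot)\operatorname{emb}(Q_2,\cdot)-\operatorname{emb}(Q,\cdot)$$
counts pairs of overlapping embeddings. It is a sum of terms $\operatorname{emb}(Q',\cdot)$, where $Q'$ has fewer components than $Q$ and no more edges.

Define $h$ on $X$ from $H'$ by permuting the keys and the buckets uniformly at random. Give all other keys independent uniform values. Any prescribed values for $\kappa$ keys of $X$ form a hypergraph $Q$, say on $v$ vertices, and occur with probability
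$$\frac{\mathbb E[\operatorname{emb}(Q,H')]}{(m)_\kappa(n)_v}=\frac{\mathbb E[\operatorname{emb}(Q,H)]}{(m)_\kappa(n)_v}=n^{-k\kappa}.$$
So $h$ is $\kappa$-independent. Whp it confines more than $\ell N$ keys to some $N$ buckets, and then no placement exists. ∎

## 10 A Hash Class with Constant Evaluation Time

Fix $\alpha>0$ and an integer $b$, and let $s=\lceil n^\alpha\rceil$. A function from the class $\mathcal Z$ of [2] has the form
$$h(x)=f(x)+\sum_{j=1}^bz_j\big(g_j(x)\big)\in\mathbb Z_n^k.$$
Each $g_j:\mathcal U\to[s]$ makes any two given keys collide with probability at most $2/s$. Each $z_j$ is a table of $s$ independent uniform elements of $\mathbb Z_n^k$. The function $f$ is 2-independent, and all these ingredients are independent of each other. Such a function takes $O(n^\alpha)$ words to store and constant time to evaluate.

**Theorem 2.** *For all $c<c^*$ and $\alpha>0$ there is $b$ such that the conclusion of part 2 of the Main Theorem holds for the class $\mathcal Z$.*

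*Proof.* Let $\kappa=\lceil C\log n\rceil$ be as in part 2. We show that $h$ is $\kappa$-faithful after conditioning on an event of probability $1-o(1)$.

Call a key set *good* if some $g_j$ is injective on it, and *bad* otherwise. Subsets of good sets are good. Given the functions $g_j$, the values of $h$ on a good set are independent and uniform. A fixed set of at most $2\kappa$ keys is bad with probability at most $\varepsilon=(4\kappa^2/s)^b$.

Let $\mathcal B$ be the event that $G$ contains a tree on at most $\kappa$ vertices whose key set is bad. We claim that every configuration on a set $Y$ of at most $\kappa$ keys satisfies
$$\Pr[\text{it occurs},\ Y\text{ is good},\ \mathcal B]\le\varepsilon'n^{-k|Y|},\qquad\text{where }\varepsilon'=\varepsilon mn\,(2^{k+1}D)^\kappa.\tag{7}$$

Following an idea of [2], we stop just before the key set turns bad. Grow the bad tree from one of its buckets, one vertex at a time. Let $x$ be the first key that makes the union of $Y$ and the keys so far bad. Delete the keys of $Y$ from the tree grown before $x$. This leaves a forest $\Phi$ whose components are rooted at the starting bucket or at buckets of keys in $Y$.

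The set $Y\cup X(\Phi)$ is good, and becomes bad when $x$ is added. For fixed $\Phi$ and $x$, the probability that this holds and that both the configuration and $\Phi$ occur is at most $\varepsilon n^{-k|Y|}n^{-e(\Phi)}$. There are at most $m$ choices for $x$, at most $n2^{k\kappa}$ for the roots, and at most $2^\kappa$ for the component sizes. Summing with (1) proves (7).

For $Y=\emptyset$, inequality (7) gives $\Pr[\mathcal B]\le\varepsilon'$. If a $\kappa$-compact configuration occurs and $\mathcal B$ does not, then $Y$ is good. Hence
$$(1-\varepsilon-\varepsilon')\,n^{-k|Y|}\le\Pr[\text{it occurs},\ \neg\mathcal B]\le n^{-k|Y|}.$$
For a large enough constant $b$ we have $\varepsilon\le\varepsilon'\le4^{-\kappa}$. Conditioned on $\neg\mathcal B$, the function $h$ is therefore $\kappa$-faithful, and the proof of part 2 applies. ∎

## 11 Conclusion and Outlook

The fully random thresholds for cuckoo hashing with blocks or windows are optimal among all hash functions. They are attained with logarithmic independence, and also by a simple class with constant evaluation time. Three questions remain.

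**Does it help to draw $h_1,\dots,h_k$ independently?** Part 2 covers this case, but the construction in part 3 coordinates the $k$ functions. We do not know whether constant independence suffices for independently drawn functions, even in the classical scheme.

**How does the independence depend on the gap to the threshold?** Our constants $C$ and $b$ come from nested choices that we have not optimised. Good bounds in terms of $c^*-c$ would be needed to recommend parameters for implementations.

**What about simple tabulation?** It suffices for the classical scheme [28], but it is not even 4-wise independent. An analogue of Proposition 4 for simple tabulation would show that it attains all the thresholds, since no other step of part 2 depends on the hash function.
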